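\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\EProof}{\hfill$\blacksquare$}
\newcommand{\Step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbf T}
\newcommand{\Lm}{\Lambda^*}
\newcommand{\CA}{\mathcal C_A}
\newcommand{\HH}{\mathcal H}
\newcommand{\Av}{\mathbf{Av}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf\small AN ELEMENTARY PROOF OF THE HIGHER-DIMENSIONAL\\
RUDNICK-KURLBERG CONJECTURE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the {\it Hecke quantum unique ergodicity theorem} of
Gurevich and Hadani for the $2n$-dimensional torus, with the rate $p^{-n/2}$,
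for all odd primes and all states. The Hecke average of a character is
estimated in operator norm, directly from the Heisenberg relation, by
completing a square. This leaves one classical character sum in one variable,
whose bound we also prove. The only geometry used is B\'ezout's theorem for
plane curves.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Berry-Hannay model}
Hannay and Berry \cite{HB} quantized the 2-dimensional torus together with its
linear symplectic maps. Their model, and its $2n$-dimensional version, are
standard test cases in quantum chaos. For $\hbar=1/p$, with $p$ an odd prime,
the space of states has dimension $p^n$, and one asks how the ergodicity of a
map $A\in Sp(2n,\Z)$ shows itself as $p$ grows.

\subsection{Hecke quantum unique ergodicity}
For $n=1$, Kurlberg and Rudnick \cite{KR} proved that the joint eigenstates of
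the {\it Hecke group}, the centralizer of $A$ modulo $p$, become
equidistributed. The conjectured rate $p^{-1/2}$ was established by Gurevich
and Hadani \cite{GH2}. In \cite{GH1} the same authors obtained the rate
$p^{-n/2}$ for every $A$ with irreducible characteristic polynomial, by means
of Deligne's sheaf for the Weil representation and $\ell$-adic cohomology.

The closest predecessors of this paper are two further treatments. Kelmer
\cite{K}, who found the rate independently, uses Weil representations over
extensions of $\F_p$ to write the matrix coefficients of Hecke eigenstates as
products of one-variable exponential sums. Gurevich and Hadani \cite{GH3}
reduce the problem to $SL(2,\F_q)$ through the self-reducibility of the Weil
representation, and then use its character formula and the multiplicities of
its restriction to tori. Both end with an appeal to the Riemann hypothesis
over finite fields.

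\subsection{Motivation}
All these arguments pass through the structure of the Weil representation.
Yet the Hecke average of a character $\xi$ is just a normalized sum of
Heisenberg operators over the orbit of $\xi$. Our aim is to estimate this sum
using only the rule by which those operators multiply.

\subsection{Results}
We prove the main theorem of \cite{GH1}, with an explicit constant and for all
smooth observables (Theorem \ref{main}). The orbit of $\xi$ is a product of
conics. The indicator function of a conic is an average of Gaussians, and
completing a square shows that the quantized Gaussians, with at most two
exceptions, belong to a commutative group of unitary operators. Diagonalizing
this group gives a one-variable character sum.

The argument occupies Sections \ref{prep}--\ref{conicproof}. It needs no
sheaves, no self-reducibility or tensor factorization of the space of states,
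no character formula and no multiplicity formula. It does not even use the
irreducibility of the Heisenberg representation. Section \ref{weilproof}
proves the classical bound for the character sum, and a reader who is content
to quote Weil may skip it. Section \ref{traceform} recovers the reformulation
in terms of traces that is used in \cite{GH1}.

\subsection*{Credits}
The averaged operator appears in \cite{KR}. The linear algebra of Section
\ref{reduction} is that of \cite{K,GH3}, where the same character sums occur.
The quantized Gaussians are finite analogues of the elements of Howe's
oscillator semigroup \cite{H}. The invertible ones are, up to scalars, the
known expressions for Weil operators in terms of Heisenberg operators
\cite{BI,K,GH4}. Lemma \ref{weil} is a case of Weil's theorem \cite{W} (see
\cite[Appendix A]{KRR} for this sum over a prime field), and its proof below
is the Stepanov-Bombieri argument \cite{S,B}, written out for one plane curve.
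What we add is the direct route from the orbit sum to that lemma.

\section{Classical Torus}
Let $\T=\R^{2n}/\Z^{2n}$, with total volume one. Its lattice of characters
$\Lm=\Z^n\times\Z^n$ carries the symplectic form
$\omega((a,b),(a',b'))=a\cdot b'-a'\cdot b$, which is preserved by
$\mathrm G=Sp(2n,\Z)$. We write the Fourier series of a smooth function as
$f=\sum_{\xi\in\Lm}a_\xi\,\xi$, so that $\int_\T f=a_0$.

Fix, for the whole paper, an element $A\in\mathrm G$ whose characteristic
polynomial $\mathrm P_A$ is irreducible over $\Q$. Put
\[
 \Delta(\xi)=\mathrm{disc}(\mathrm P_A)\cdot
 \det(\xi,A\xi,\dots,A^{2n-1}\xi).
\]
This is a polynomial in $\xi$ with integer coefficients. It is nonzero at
every $0\ne\xi\in\Lm$, because $A$ has distinct eigenvalues and no nonzero
proper invariant rational subspace.

\section{Quantization of the Torus}
Let $\hbar=1/p$ with $p$ an odd prime, and let $\nu=(p+1)/2$. Then
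$e(a)=\exp(-2\pi i\nu a/p)$ is a nontrivial character of $\F_p$. On
$\HH=L^2(\F_p^n)$ define unitary operators
\[
 (\pi(a,b)v)(x)=e(a\cdot b+2b\cdot x)\,v(x+a).
\]
They depend only on the class of $(a,b)$ in $V=\Lm/p\Lm$, and they satisfy the
{\it Heisenberg relation}
\begin{equation}\label{heis}
 \pi(\xi)\pi(\eta)=e(\omega(\xi,\eta))\,\pi(\xi+\eta).
\end{equation}
The trace of $\pi(\xi)$ is $p^n$ if $\xi=0$ in $V$, and zero otherwise. Hence
$\pi$ is irreducible and its class is fixed by $\mathrm G$. These properties
define the canonical representation $\pi_\hbar$ of \cite{GH1}. An observable
$f$ is quantized as $\pi(f)=\sum a_\xi\pi(\xi)$.

The symmetries are quantized by the Weil representation $\rho$ of
$Sp(V)=Sp(2n,\F_p)$ on $\HH$, which satisfies the {\it Egorov identity}
\begin{equation}\label{egorov}
 \rho(B)\pi(\xi)\rho(B)^{-1}=\pi(B\xi).
\end{equation}

\section{Hecke Quantum Unique Ergodicity}
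Let $\CA$ be the centralizer of $A$ in $Sp(2n,\F_p)$. The Hecke average of a
matrix coefficient is
\[
 \Av_{\CA}\langle v|\pi(f)v\rangle=\frac1{|\CA|}\sum_{B\in\CA}
 \langle v|\rho(B)\pi(f)\rho(B)^{-1}v\rangle .
\]
If $v$ is a Hecke eigenvector, this equals $\langle v|\pi(f)v\rangle$.

\begin{theorem}[Hecke Quantum Unique Ergodicity]\label{main}
For every smooth function $f$ on $\T$, every odd prime $p$ and every unit
vector $v\in\HH$,
\[
 \left|\Av_{\CA}\langle v|\pi(f)v\rangle-\int_\T f\right|
 \le\frac{C_f}{p^{n/2}},\qquad
 C_f=\sum_{\xi\ne0}|a_\xi|\max\bigl(3^n,|\Delta(\xi)|^{n/2}\bigr).
\]
\end{theorem}

The series for $C_f$ converges because the $a_\xi$ decrease rapidly. As in
\cite{GH1}, the map $A$ is fixed, and $C_f$ is independent of $p$ and
$v$.\footnote{No constant can serve all $A$ at once. If $n=1$, $p\ge5$ and
$A\equiv\mathrm{diag}(2,2^{-1})$ modulo $p$, then the average equals $1$ for
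the character $(0,1)$ and the unit state supported at $0$.}

\section{Proof of the Hecke Quantum Unique Ergodicity Theorem}
Throughout, $\|\cdot\|$ is the operator norm.

\subsection{Preparation stage}\label{prep}
Theorem \ref{main} follows from a statement in which neither $\rho$ nor $v$
appears.

\begin{theorem}[Orbit bound]\label{orbit}
Suppose that $p\nmid2\Delta(\xi)$. There is an integer $1\le r\le n$,
depending only on $A$ and $p$, such that
\[
 \Bigl\|\sum_{B\in\CA}\pi(B\xi)\Bigr\|\le2^rp^{n/2}
 \qquad\text{and}\qquad |\CA|\ge(1-1/p)^r\,p^n .
\]
\end{theorem}

Indeed, put $D_\xi=|\CA|^{-1}\sum_{B\in\CA}\pi(B\xi)$. By (\ref{egorov}), the
left side in Theorem \ref{main} is at most
$\sum_{\xi\ne0}|a_\xi|\,\|D_\xi\|$. If $p\nmid\Delta(\xi)$, Theorem
\ref{orbit} gives $\|D_\xi\|\le3^np^{-n/2}$. If $p$ divides the nonzero
integer $\Delta(\xi)$, then $\|D_\xi\|\le1\le|\Delta(\xi)|^{n/2}p^{-n/2}$.
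Summing over $\xi$ gives Theorem \ref{main}.

For a unit Hecke eigenvector and $p\nmid2\Delta(\xi)$, Theorem \ref{orbit}
also gives $|\langle v|\pi(\xi)v\rangle|\le(2+o(1))^rp^{-n/2}$. This is the
sharp bound of \cite{GH3}, without the multiplicity factor that it carries
there.

\subsection{Reduction to a conic}\label{reduction}
Let $K$ be a finite field of odd order $q$, let $\psi$ be a nontrivial
additive character of $K$, and let $\delta\in K^\times$. Put $\eps=1$ if
$\delta$ is a square in $K$, and $\eps=-1$ otherwise. The algebra
\[
 E=K\oplus K\theta,\qquad \theta^2=\delta,
\]
is isomorphic to $K\times K$ or to $\F_{q^2}$ accordingly. Let
$z\mapsto\bar z$ be its $K$-linear involution with $\bar\theta=-\theta$. The
norm $N(z)=z\bar z$ takes each value in $K^\times$ exactly $q-\eps$ times. In
particular the conic $C=\{z\in E:N(z)=1\}$ is a group of order $q-\eps$.

\begin{lemma}[Conic Lemma]\label{conic}
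Let $W(z)$, $z\in E$, be unitary operators on a finite-dimensional Hilbert
space such that
\begin{equation}\label{rel}
 W(z)W(w)=\psi\bigl(\theta(\bar zw-z\bar w)\bigr)\,W(z+w).
\end{equation}
Then $\bigl\|\sum_{z\in C}W(z)\bigr\|\le2\sqrt q$.
\end{lemma}

We first deduce Theorem \ref{orbit} from this lemma.

\Step{Step 1.} Let $R=\F_p[A]\subset\mathrm{End}(V)$. Since
$p\nmid\Delta(\xi)$, the algebra $R$ has no nonzero nilpotents, and
$z\mapsto z\xi$ is a bijection from $R$ to $V$. The second fact implies that
every endomorphism commuting with $A$ lies in $R$. The adjoint with respect to
$\omega$ is an involution $z\mapsto\bar z$ of $R$, with $\bar A=A^{-1}$.
Therefore
\[
 \CA=\{z\in R:z\bar z=1\}.
\]

The element $\theta=A-A^{-1}$ satisfies $\bar\theta=-\theta$. It is
invertible, because the eigenvalues of $A$ modulo $p$ are simple, whereas an
eigenvalue $\pm1$ of a symplectic matrix has even multiplicity. Hence
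$R=R_+\oplus R_+\theta$, where $R_+$ is the fixed algebra of the involution.
Having no nilpotents, $R_+$ is a product of fields $K_1,\dots,K_r$, whose
orders satisfy $q_1\cdots q_r=p^n$. Thus
\[
 R=E_1\times\dots\times E_r,\qquad \CA=C_1\times\dots\times C_r,
\]
where $E_j=K_j\oplus K_j\theta$ is an algebra of the kind described above and
$C_j$ is its conic. So $|\CA|\ge\prod_j(q_j-1)\ge(1-1/p)^rp^n$.

\Step{Step 2.} For $z\in R$ and $a\in R_+$ put
\[
 W(z)=\pi(z\xi),\qquad
 \psi(a)=e\bigl(\tfrac12\,\omega(\xi,a\theta^{-1}\xi)\bigr).
\]
We have $\omega(z\xi,w\xi)=\omega(\xi,\bar zw\xi)=-\omega(\xi,z\bar w\xi)$,
and therefore
\[
 e(\omega(z\xi,w\xi))=\psi\bigl(\theta(\bar zw-z\bar w)\bigr).
\]
So (\ref{heis}) becomes (\ref{rel}), for all $z,w\in R$. The character $\psi$
is nontrivial on each $K_j$, since otherwise $E_j\xi$ would be orthogonal to
all of $V$. If $z$ and $w$ lie in different factors, then $\bar zw=0$. It
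follows that $W(z_1+\dots+z_r)=W(z_1)\cdots W(z_r)$ for $z_j\in E_j$, and that
these operators commute. Hence
\[
 \sum_{B\in\CA}\pi(B\xi)=\prod_{j=1}^r\ \sum_{z\in C_j}W(z).
\]
By the Conic Lemma, the norm of this product is at most
$\prod_j2\sqrt{q_j}=2^rp^{n/2}$. \EProof

\subsection{Proof of the Conic Lemma}\label{conicproof}
Call $t\in K$ {\it regular} if $t^2\ne\delta$, that is, if $t\pm\theta$ are
invertible. For regular $t$ put
\[
 c(t)=\frac{t+\theta}{t-\theta}=1+\frac{2\theta}{t-\theta}.
\]
This maps the $q-1-\eps$ regular elements injectively, hence bijectively, to
$C\setminus\{1\}$. We shall use the following estimate, which is proved in
Section \ref{weilproof}.

\begin{lemma}[Weil]\label{weil}
For every character $\chi$ of $C$,
\[
 \Bigl|\sum_{t\ \mathrm{regular}}\chi(c(t))\,\psi(t)\Bigr|\le2\sqrt q .
\]
\end{lemma}

\Step{Step 1. (Expansion in Gaussians).} For every $t\in K$ define
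\[
 U_t=\frac\eps q\sum_{z\in E}\psi(-tN(z))\,W(z).
\]
Since $W(0)=I$ and $W(z)^*=W(-z)$, we have $U_t^*=U_{-t}$. By orthogonality of
additive characters, the operator to be estimated is, up to sign,
\begin{equation}\label{expand}
 D:=\eps\sum_{z\in C}W(z)=\sum_{t\in K}\psi(t)\,U_t .
\end{equation}
The normalization of $U_t$ comes from counting the fibers of $N$, which gives
\begin{equation}\label{gauss}
 \sum_{z\in E}\psi(aN(z))=q^2-q(q-\eps)=\eps q\qquad(a\in K^\times).
\end{equation}

\Step{Step 2. (Completing the square).} By (\ref{rel}),
\[
 U_sU_t=\frac1{q^2}\sum_{u\in E}W(u)\sum_{z\in E}
 \psi\bigl(-sN(z)-tN(u-z)+\theta(\bar zu-z\bar u)\bigr).
\]
With $w=(t+\theta)u$, the argument of $\psi$ is
\begin{equation}\label{phase}
 -(s+t)N(z)+\bar zw+z\bar w-tN(u).
\end{equation}
Suppose that $s+t\ne0$. As $N(w)=(t^2-\delta)N(u)$, this equals
\[
 -(s+t)\,N\Bigl(z-\frac w{s+t}\Bigr)-(s*t)\,N(u),
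 \qquad\text{where}\quad s*t=\frac{st+\delta}{s+t}.
\]
Summing over $z$ with (\ref{gauss}), we obtain
\begin{equation}\label{law}
 U_sU_t=U_{s*t}\qquad(s+t\ne0).
\end{equation}
If $s=-t$, the quadratic term in (\ref{phase}) is absent, and the sum over $z$
vanishes unless $w=0$. Thus
\begin{equation}\label{star}
 U_t^*U_t=U_{-t}U_t=\sum_{u:\ (t+\theta)u=0}\psi(-tN(u))\,W(u).
\end{equation}
For regular $t$ the right side is $I$.

\Step{Step 3. (Diagonalization).} Let $s,t$ be regular. We have
$c(-t)=c(t)^{-1}$. If $s+t\ne0$, the identity
$(s+\theta)(t+\theta)=(s+t)(s*t+\theta)$ shows that $s*t$ is regular and that
$c(s)c(t)=c(s*t)$. So (\ref{law}) and (\ref{star}) say that
\[
 U(1)=I,\qquad U(c(t))=U_t
\]
is a unitary representation of the abelian group $C$. Decompose the Hilbert
space into its mutually orthogonal character spaces $\HH_\chi$. On $\HH_\chi$
the regular terms of (\ref{expand}) add up to the scalar
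$\sum_t\chi(c(t))\psi(t)$, whose modulus is at most $2\sqrt q$ by Lemma
\ref{weil}. If $\eps=-1$, every $t$ is regular and the proof is finished.

\Step{Step 4. (The two remaining terms).} Let $\eps=1$ and $t^2=\delta$. The
sum (\ref{star}) now has $q$ terms, so $\|U_t\|\le\sqrt q$. This already gives
$\|D\|\le4\sqrt q$, which suffices for the rate $p^{-n/2}$.

To get the constant $2$, observe that $s*t=t$ for every $s\ne-t$. By
(\ref{law}), $U_t$ is an idempotent and $U(b)U_t=U_tU(b)=U_t$ for all
$b\in C$. Hence $U_t$ preserves $\HH_1$ and vanishes on every other
$\HH_\chi$, where Step 3 therefore applies to $D$ itself. On $\HH_1$ the
regular $U_s$ act as the identity. Since $\sum_{s\in K}\psi(s)=0$, we have
\[
 D=\sum_{t^2=\delta}\psi(t)\,(U_t-I)\qquad\text{on }\HH_1 .
\]
Finally, every idempotent $\Pi$ satisfies $\|I-\Pi\|\le\max(1,\|\Pi\|)$.
Indeed, if $\Pi\ne0,I$, then with respect to its image and the orthogonal
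complement,
\[
 \Pi=\begin{pmatrix}I&X\\0&0\end{pmatrix},\qquad
 I-\Pi=\begin{pmatrix}0&-X\\0&I\end{pmatrix},
\]
and both have norm $(1+\|X\|^2)^{1/2}$. So $D$ has norm at most $2\sqrt q$ on
$\HH_1$ as well. \EProof

\subsection{Proof of Lemma \ref{weil}}\label{weilproof}
Let $k$ be an algebraic closure of $K$. Choose $\vartheta\in k$ with
$\vartheta^2=\delta$, so that $\vartheta^q=\eps\vartheta$, and put $h=q-\eps$.
The substitution $\theta\mapsto\vartheta$ identifies $C$ with the group
$\mu_h$ of $h$-th roots of unity in $k$. The formula
$c(t)=(t+\vartheta)/(t-\vartheta)$ now makes sense for all
$t\in k\setminus\{\pm\vartheta\}$, and $c(t^q)=c(t)^{\eps q}$. Implied
constants below may depend on $q$.

\Step{Step 1. (The $L$-function).} For a monic polynomial
$g=X^l+g_1X^{l-1}+\cdots$ over $K$ put
\[
 \lambda(g)=\chi\bigl(g(\vartheta)/g(-\vartheta)\bigr)\,\psi(g_1)
\]
if $g$ is prime to $X^2-\delta$, and $\lambda(g)=0$ otherwise. With
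$\lambda(1)=1$, this function is completely multiplicative. If $l\ge3$, adding
$aX^{l-3}(X^2-\delta)$ to $g$ multiplies $\lambda(g)$ by $\psi(a)$, so the sum
of $\lambda$ in degree $l$ is zero. Hence
\[
 \sum_g\lambda(g)Z^{\deg g}=(1-\alpha Z)(1-\beta Z)
\]
for some complex numbers $\alpha,\beta$. The logarithmic derivative of the
Euler product gives $-\alpha^m-\beta^m=S_m$ for $m\ge1$, where
\[
 S_m=\sum_{t\in\F_{q^m}}\lambda\Bigl(\prod_{i=0}^{m-1}(X+t^{q^i})\Bigr)
 =\sum_{\substack{t\in\F_{q^m}\\ t\ne\pm\vartheta}}
 \chi\Bigl(\prod_{i=0}^{m-1}c(t^{q^i})\Bigr)\,
 \psi\Bigl(\sum_{i=0}^{m-1}t^{q^i}\Bigr).
\]
The sum in the lemma is $S_1$. It suffices to show that $S_m=O(q^{m/2})$ for
large $m$ divisible by $4$. For then $\sum_j(\alpha^{4j}+\beta^{4j})Z^j$
converges for $|Z|<q^{-2}$, which forces $|\alpha|,|\beta|\le\sqrt q$. Fix
such an $m$ and write $q^m=Q^2$. Note that $\vartheta^Q=\vartheta$.

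\Step{Step 2. (A counting problem).} Consider the curve $Y\subset k^2$, of
degree $d=q+h$, given by
\[
 x^h\,(y^q-y-\vartheta)=y^q-y+\vartheta .
\]
Its points with $x\ne0$ are the solutions of $y^q-y=t$, $x^h=c(t)$, and there
are $qh$ of them for each $t\ne\pm\vartheta$. At such a point, since $m$ is
even and $\eps q-1=\eps h$,
\[
 \prod_{i=0}^{m-1}c(t^{q^i})=x^{\eps(Q^2-1)},\qquad
 \sum_{i=0}^{m-1}t^{q^i}=y^{Q^2}-y .
\]
Moreover, $t\in\F_{q^m}$ if and only if
\begin{equation}\label{twist}
 (x^{Q^2},y^{Q^2})=(ax,y+b)
\end{equation}
for some, necessarily unique, pair $(a,b)\in\mu_h\times K$. Let $M(a,b)$ count
the points of $Y$ with $x\ne0$ that satisfy (\ref{twist}). Then
\[
 \sum_{a,b}M(a,b)=qh\,(Q^2-2),\qquad
 \sum_{a,b}\chi(a)^\eps\psi(b)\,M(a,b)=qh\,S_m .
\]
It is enough to prove that
\begin{equation}\label{upper}
 M(a,b)\le Q^2+O(Q)
\end{equation}
for each of the $qh$ pairs. The first identity then gives $M(a,b)=Q^2+O(Q)$,
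and the second gives $S_m=O(Q)$, because $\sum_b\psi(b)=0$.

\Step{Step 3. (The auxiliary polynomial).} Let $y_0$ be a root of
$y^q-y+\vartheta$. This polynomial has simple roots and is prime to
$y^q-y-\vartheta$. So the equation of $Y$ is irreducible, by Eisenstein's
criterion at $y-y_0$, and $P_0=(0,y_0)$ is a smooth point.

Let $L_j$ be the space of functions on $Y$ given by polynomials of degree at
most $j$. For $j\ge d$,
\[
 \dim L_j=\binom{j+2}2-\binom{j-d+2}2=dj-\frac{d(d-3)}2 .
\]
By B\'ezout's theorem, a nonzero element of $L_j$ has at most $dj$ zeros on
$Y$, counted with multiplicity.

The maps $\Phi(x,y)=(x^Q,y^Q)$ and $\sigma(x,y)=(ax,y+b)$ are bijections of
$Y$, and (\ref{twist}) reads $\Phi^2P=\sigma P$. Choose $i$ with
$Q-d\le di<Q$, and put $j=i+d$. Then
\[
 \dim L_i\cdot\dim L_j-\dim L_{iQ+j}=di\,(di-Q+3d-1)+O(1),
\]
which is positive for large $Q$. Take a basis $(u_l)$ of $L_i$ whose members
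vanish to distinct orders at $P_0$. These orders are at most $di$, hence less
than $Q$. By the dimension count there are $w_l\in L_j$, not all zero, with
\[
 \sum_l(u_l\circ\Phi)\,(w_l\circ\sigma)=0\quad\text{in }L_{iQ+j}.
\]
Now consider
\[
 F=\sum_lu_l\cdot(w_l\circ\Phi)\in L_{i+jQ}.
\]
Each $w_l\circ\Phi$ is the $Q$-th power of a polynomial, and it is nonzero on
$Y$ if $w_l$ is. The nonzero terms of $F$ therefore vanish at $P_0$ to orders
that are distinct modulo $Q$, and so $F\ne0$. If $\Phi^2P=\sigma P$, then
\[
 F(\Phi P)=\sum_lu_l(\Phi P)\,w_l(\sigma P)=0 .
\]
Since $\Phi$ is injective, $M(a,b)\le d(i+jQ)\le Q^2+(d^2+1)Q$. This is
(\ref{upper}). Lemma \ref{weil}, and with it Theorem \ref{main}, is proved.
\EProof

\subsection{The trace form of the theorem}\label{traceform}
In \cite{GH1} the theorem is recast as a bound for a sum of traces, with the
constant $2^n$. We have not needed that form, but it follows from the same
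formulas.

\begin{proposition}
If $p\nmid2\Delta(\xi)$, then for every character $\chi$ of $\CA$,
\[
 \Bigl|\sum_{B\in\CA}\Tr\bigl(\pi(\xi)\rho(B)\bigr)\chi(B)\Bigr|
 \le2^rp^{n/2}\le2^np^{n/2}.
\]
\end{proposition}

In this form, unlike in Theorem \ref{main}, some primes depending on $\xi$
must be excluded. For example, if $\xi\in p\Lm$, the sum is $|\CA|$ times the
multiplicity of $\chi^{-1}$ in $\rho$.

\medskip\noindent{\bf Proof.}
In the setting of the Conic Lemma, we have $U_tW(w)=W(c(t)w)U_t$ for regular
$t$. Indeed, by (\ref{rel}) both sides equal
\[
 \frac\eps q\sum_{u\in E}
 \psi\bigl(-tN(u)-tN(w)+(t+\theta)\bar uw+(t-\theta)u\bar w\bigr)W(u).
\]
Let $U^{(j)}$ be the representation of $C_j$ constructed in Section
\ref{conicproof}. For $B=(b_1,\dots,b_r)\in\CA$ put
$U(B)=\prod_jU^{(j)}(b_j)$. This is a representation of $\CA$ that satisfies
(\ref{egorov}). By Schur's lemma, $\rho(B)=\chi_0(B)U(B)$ for some character
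$\chi_0$ of $\CA$.

The trace of $\pi(\xi)U(B)$ is $p^n$ times the coefficient of $W(-1)$ in
$U(B)$. It is zero if some $b_j=1$, and it is $\prod_j\eps_j\psi(-t_j)$ if
$b_j=c(t_j)$ for all $j$. Here $\eps_j$ is the sign attached to $E_j$. Writing
$\chi\chi_0=\prod_j\chi_j$, we find that the sum in question is
\[
 \prod_{j=1}^r\ \eps_j\sum_{t\in K_j\ \mathrm{regular}}\chi_j(c(t))\,\psi(-t).
\]
Apply Lemma \ref{weil} to each factor. \EProof

\end{document}
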